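\documentclass[reqno]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\bar{\Q}}
\newcommand{\Qpb}{\bar{\Q}_p}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{Rational Points on Solvable Curves over $\Q$ via Classical Chabauty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ellenberg and Hast used Kim's non-abelian Chabauty method to show that a curve over $\Q$ has finitely many rational points if it geometrically dominates a curve of genus at least two with CM Jacobian. We give a short proof that needs neither Selmer varieties nor $p$-adic Hodge theory. We show that, for suitable $p$ and large $n$, Chabauty's original argument applies to every curve in the covering collection defined by multiplication by $p^n$ on the Jacobian.
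\end{abstract}

\section{Introduction}

Let $Y$ be a curve of genus at least $2$ over $\Q$, with Jacobian $J_Y$. (All curves are smooth, projective and geometrically connected.) Faltings \cite{Faltings} proved that $Y(\Q)$ is finite. Four decades earlier, Chabauty \cite{Chabauty} had found a very short argument for the case in which $J_Y(\Q)$ is $p$-adically small. Kim \cite{Kim} proposed to remove this restriction by replacing $J_Y(\Q)$ with Selmer varieties attached to the unipotent fundamental group. Coates and Kim \cite{CK} carried this out when $J_Y$ has complex multiplication, and Ellenberg and Hast built on their work to prove the following.

\begin{theorem}[{\cite[Thm.\ 1.3]{EH}}]
\label{th:main}
Let $Y$ be a curve over $\Q$, and let $f\colon Y_{\Qb} \to X$ be a dominant map to a curve $X/\Qb$ of genus $g \geq 2$ whose Jacobian has CM. Then $Y(\Q)$ is finite.
\end{theorem}

Here an abelian variety $A$ \emph{has CM} if $\End(A_{\Qb}) \otimes \Q$ contains a product of number fields of total degree $2\dim A$. In \cite{EH} the curve $X$ is assumed to be defined over $\Q$; we will not need this. As in \cite{EH}, the theorem reaches a large class of curves.

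\begin{corollary}
\label{co:main}
Let $C/\Q$ be a curve of genus at least $2$ which is geometrically a Galois cover of $\mathbf{P}^1$ with solvable group, for instance a superelliptic curve. Then $C(\Q)$ is finite.
\end{corollary}

The purpose of this paper is to give a simpler proof of Theorem~\ref{th:main}. The original proof depends on the construction of Selmer varieties, on non-abelian $p$-adic Hodge theory, on the Zariski density of the unipotent Albanese map, and on a bound for $H^2$ that Coates and Kim obtain from Poitou--Tate duality and Iwasawa theory. Later work keeps this framework. Dogra \cite{Dogra} and Hast \cite{Hast} treat number fields, Martin \cite{Martin} treats the full unipotent fundamental group of a CM curve, and Zehavi \cite{Zehavi} removes the CM hypothesis over $\Q$ by adding the theory of completed enveloping algebras. The theorem also follows from any of the general proofs of Mordell's conjecture, such as \cite{Faltings, Vojta, LV, Yap}.

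We use none of these results. Instead we show that \emph{Chabauty's own argument succeeds after a single abelian descent} (Theorem~\ref{th:covers}). Beyond class field theory, the Mordell--Weil theorem and basic facts about curves and abelian varieties, the proof has two inputs, both from the 1960s and both stated in \S\ref{section:iwasawa}: Brumer's theorem on $p$-adic logarithms, and Lazard's description of the Iwasawa algebra of a uniform group.

\begin{remark}
Ellenberg and Hast reach Theorem~\ref{th:main} through an inequality between dimensions of Selmer varieties \cite[Thm.\ 2.1]{EH}. We neither use nor reprove that inequality. Its place is taken by Theorem~\ref{th:covers}, which also yields nonzero $p$-adic analytic functions vanishing at the rational points; ours are ordinary abelian integrals on covers of $Y$.
\end{remark}

\begin{remark}
Descent followed by Chabauty's method is a familiar way to treat individual curves \cite{Wetherell, FW}. The closest precedent for our use of it is Poonen's proof \cite{Poonen-Skolem} of Siegel's theorem for $\mathbf{P}^1 \setminus \{0,1,\infty\}$ over $\Q$, where Dirichlet's unit theorem supplies the ranks. Triantafillou \cite{Tri} raises the question of an analogue for projective curves, and points to the growth of ranks in \'etale towers as an obstacle. From Coates and Kim \cite{CK} we take the idea of studying the metabelian fundamental group by Iwasawa theory over the torsion field of a CM Jacobian. Iwasawa algebras that mix deck transformations with Galois groups of constants were applied to Mordell--Weil ranks by Ellenberg \cite{Ellenberg}.
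\end{remark}

In \S\ref{section:sketch} we state Theorem~\ref{th:covers} and outline its proof. In \S\ref{section:generalities} we choose the fields, the prime and the covers, and in \S\ref{section:iwasawa} we prove two standard lemmas. The heart of the paper is \S\ref{section:bounds}, which gives a lower and an upper bound for the same piece of a Mordell--Weil group. We compare them in \S\ref{section:proof}, and deduce Corollary~\ref{co:main} in \S\ref{section:superelliptic}.

\section{A sketch of the method}
\label{section:sketch}

Say that a curve $C/\Q$ is \emph{Chabauty at $p$} if the $p$-adic logarithms of the points of $J_C(\Q)$ do not span $\Lie(J_C) \otimes \Q_p$.

\begin{lemma}[Chabauty]
\label{lem:chabauty}
If $C$ is Chabauty at $p$, then $C(\Q)$ is finite.
\end{lemma}

\begin{proof}
Let $b \in C(\Q)$. Choose a nonzero linear form $\omega$ on $\Lie(J_C) \otimes \Q_p$ that kills $\log J_C(\Q)$, and view it as a regular differential on $C_{\Q_p}$. The function $y \mapsto \omega(\log [y-b])$ on the compact space $C(\Q_p)$ vanishes on $C(\Q)$. It is locally analytic with differential $\omega$, so its zeros are isolated.
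\end{proof}

Let $Y$, $X$ and $f$ be as in Theorem~\ref{th:main}. We may assume that $Y$ has a rational point $b$, which we use to embed $Y$ in $J_Y$. For a prime $p$ and $\xi \in J_Y(\Q)$, put
\[
Y_{n,\xi} = \{ z \in J_Y : p^n z + \xi \in Y \}.
\]
This is a curve over $\Q$, \'etale over $Y$, on which $J_Y[p^n]$ acts by translation. Up to isomorphism it depends only on the class of $\xi$ in the finite group $J_Y(\Q)/p^n J_Y(\Q)$. Every rational point of $Y$ lifts to a rational point of one of these finitely many curves. Theorem~\ref{th:main} therefore follows from Lemma~\ref{lem:chabauty} and the next statement.

\begin{theorem}
\label{th:covers}
For every $p$ in a set of primes of positive density, and all $n$ sufficiently large in terms of $p$, the curves $Y_{n,\xi}$ with $\xi \in J_Y(\Q)$ are all Chabauty at $p$.
\end{theorem}

If the theorem failed, there would be an infinite tower of covers whose Jacobians have rational points with logarithms in every direction. Using deck transformations, we turn these into points over a number field $K_n$ whose logarithms vanish at all $p$-adic places except those over one fixed place $v$. This produces $\gg p^{dn}$ independent points, where $d$ is the dimension of the Galois group of the tower. On the other hand, CM makes $K_n$ abelian over a fixed field, and so the analogous Selmer group for the trivial representation vanishes. This forces the Iwasawa module of the tower to be torsion, which leaves room for only $O(p^{(d-1)n})$ independent points.

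\section{Generalities on CM quotients}
\label{section:generalities}

Write $G_F$ for the absolute Galois group of a field $F$. Implied constants are independent of $n$.

\subsection{Fields of definition}

Let $N$ be the kernel of the surjection $f_*\colon (J_Y)_{\Qb} \to J_X$, let $N^0$ be its identity component, and put $A = (J_Y)_{\Qb}/N^0$. Let $k$ be the number field defined by
\[
G_k = \{ \sigma \in G_\Q : \sigma N^0 = N^0 \text{ and } \sigma \text{ fixes every endomorphism of } A \}.
\]
Then $A$ descends to $k$. It is isogenous to $J_X$, so $\End(A) \otimes \Q$ contains a product $E$ of number fields of total degree $2g$. The first homology of $A$ is free of rank one over $E$, so $E$ is its own commutant there. Two things follow. First, $G_k$ acts on each Tate module $V_\ell A$ through $(E \otimes \Q_\ell)^\times$, so all torsion points of $A$ are defined over $k^{\mathrm{ab}}$. Second, $k$ has no real place. Otherwise complex conjugation would act on $H_1(A(\mathbb{C}), \mathbb{R}) = \Lie A(\mathbb{C})$ as an element of $E \otimes \mathbb{R}$, hence complex-linearly, whereas it is antilinear.

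The finite subgroup $N/N^0$ of $A$ is thus defined over a finite \emph{abelian} extension $K/k$, and so is $J = J_Y/N$. The image of $Y$ in $J$ is a model of $X$ over $K$, with Jacobian $J$. From now on $X$ denotes this model, and $f$ also denotes the quotient map $(J_Y)_K \to J$.

Fix an odd prime $p \nmid \deg(Y_K \to X)$ that splits completely in $k$ and in each factor of $E$, and such that $\mathcal{O}_E \otimes \Z_p \cong \Z_p^{2g}$ acts on $T = T_p J$. Such primes have positive density. Then $f\colon T_p J_Y \to T$ is surjective, and $T$ is a direct sum of $2g$ lines stable under $G_K$. Replace $K$ by $K(J[p])$, which is still abelian over $k$. Now
\[
\Gamma = \Gal(K(J[p^\infty])/K) \subseteq (1+p\Z_p)^{2g},
\]
so $\Gamma \cong \Z_p^r$ for some $r$. The fixed field $K_n$ of $\Gamma^{p^n}$ is abelian over $k$ and contains $K(J[p^n])$. By the Weil pairing, the $p$-adic cyclotomic character of $G_K$ factors through $\Gamma$.

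Fix an embedding $\Qb \subset \Qpb$, and let $v$ be the place that it induces on $k$. Call a place of a finite extension of $k$ \emph{strict} if it divides $p$ but not $v$. Strict places exist because $k \neq \Q$ and $p$ splits in $k$. Since $k_v = \Q_p$, the embedding given by $\sigma \in G_\Q$ induces a strict place exactly when $\sigma \notin G_k$.

\subsection{Characters with small stabilizers}

The group $G_\Q$ acts on characters $\chi\colon J_Y[p^n] \to \Qpb^\times$ by $(\sigma\chi)(h) = \chi(\sigma^{-1}h)$. We regard characters of the quotient $J[p^n]$ as characters of $J_Y[p^n]$.

\begin{lemma}
\label{lem:characters}
For all large $n$ there is a set $\Xi_n$ of $\gg p^{2gn}$ nontrivial characters of $J[p^n]$ such that, for each $\chi \in \Xi_n$, the stabilizer of $\chi$ in $G_\Q$ lies in $G_k$ and the orbit $G_K \chi$ has $\gg p^{rn}$ elements.
\end{lemma}

\begin{proof}
Let $K'$ be the Galois closure of $K/\Q$, and choose representatives $\sigma_i$ for $G_\Q/G_{K'}$. The dual $T^\vee$ is a saturated submodule of $(T_p J_Y)^\vee$. Write $T^\vee = \bigoplus_\theta T_\theta$, where $G_{K'}$ acts on the nonzero summands $T_\theta$ by distinct characters $\theta$. By avoiding finitely many proper subspaces, choose nonzero $t_\theta \in T_\theta$ such that $t_\theta$ is an eigenvector of $\sigma_i$ only if $\sigma_i$ acts on all of $T_\theta$ by a scalar. Scale the $t_\theta$ so that the exact powers of $p$ dividing them are distinct, and put $t = \sum t_\theta$.

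Suppose that $\sigma \in G_\Q$ fixes $t$. As $\sigma$ normalizes $G_{K'}$, it permutes the $t_\theta$. It preserves divisibility by $p$, so it fixes each of them. By the choice of $t_\theta$ it is a scalar on $T_\theta$, and this scalar must be $1$. Hence $\sigma$ fixes $T^\vee$ pointwise; that is, it preserves $V_p N^0$ and acts trivially on $V_p A$. Abelian subvarieties and endomorphisms are determined by their effect on Tate modules, so $\sigma \in G_k$.

By compactness there is an $a$ such that $\sigma t \equiv t \pmod{p^a}$ implies $\sigma \in G_k$. Enlarge $a$ so that $p^a$ divides no $t_\theta$. For $n \geq a$, identify $\Z/p^n$ with $\mu_{p^n}(\Qpb)$ as an abstract group, and let
\[
\Xi_n = \{ \chi \in T^\vee/p^n T^\vee : \chi \equiv t \bmod p^a \}.
\]
These $p^{2g(n-a)}$ characters are nontrivial and have stabilizers inside $G_k$. If $\gamma \in G_{K'}$ fixes one of them, then $\theta(\gamma) \equiv 1 \pmod{p^{n-a}}$ for every $\theta$. So each orbit is at least as large as the reduction modulo $p^{n-a}$ of the image of $G_{K'}$ in $(1+p\Z_p)^{2g}$. That image has rank $r$, so its reduction has $\gg p^{rn}$ elements.
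\end{proof}

\subsection{Towers}
\label{subsection:towers}

Fix points $\xi_n \in J_Y(\Q)$ with $\xi_{n+1} = \xi_n + p^n \delta_n$ for some $\delta_n \in J_Y(\Q)$. Put
\[
Y_n = Y_{n,\xi_n}, \qquad X_n = \{ z \in J : p^n z + f(\xi_n) \in X \}.
\]
The maps $z \mapsto pz + f(\delta_n)$ make the curves $X_n/K$ into a tower. The cover $X_n \otimes_K K_n \to X$ is Galois with group $\GG_n = J[p^n] \rtimes \Gal(K_n/K)$. In the limit we obtain a surjection
\[
\pi_1(X) \to \GG = T \rtimes \Gamma,
\]
under which $T$ is the maximal abelian pro-$p$ quotient of $\pi_1(X_{\Qb})$. The group $\GG$ is torsion-free and $[\GG,\GG] \subseteq pT$, so it is a uniform pro-$p$ group of dimension $d = 2g + r$. Let $\Lambda = \Z_p[[\GG]]$.

Let $B_n$ be the Prym variety of $X_n \to X$, defined as the cokernel of the pullback map $J \to J_{X_n}$. The object we will bound is
\[
R_n = \ker\Bigl( \log\colon B_n(K_n) \otimes \Q_p \to \bigoplus_{w \text{ strict}} \Lie(B_n) \otimes_K K_{n,w} \Bigr).
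\]
Extend logarithms and the action of $G_\Q$ on points $\Qpb$-linearly. Splitting each $K_{n,w} \otimes_{\Q_p} \Qpb$ according to the embeddings of $K_{n,w}$, we get
\begin{equation}
\label{eq:R}
R_n \otimes \Qpb = \{ y \in B_n(K_n) \otimes \Qpb : \log(\sigma y) = 0 \text{ for all } \sigma \in G_\Q \setminus G_k \},
\end{equation}
where $\log(\sigma y)$ is computed on the conjugate abelian variety $\sigma B_n$.

\section{Two lemmas from Iwasawa theory}
\label{section:iwasawa}

Brumer's theorem \cite{Brumer} says that if algebraic numbers are units in $\Qpb$ and are multiplicatively independent, then their $p$-adic logarithms are linearly independent over $\Qb$. We apply it as Ax \cite{Ax} and Brumer did for Leopoldt's conjecture.

\begin{lemma}
\label{lem:brumer}
Let $L/k$ be a finite abelian extension. A continuous homomorphism $\varphi\colon G_L \to \Z_p$ that vanishes on the decomposition groups of all strict places is zero.
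\end{lemma}

\begin{proof}
Let $\Delta = \Gal(L/k)$, and let $U \subset L^\times$ consist of the elements that are units outside the strict places. By Dirichlet's unit theorem, $(U \otimes \Q) \oplus \Q$ is the permutation representation of $\Delta$ on the archimedean and strict places of $L$. A complex place of $k$ contributes $\Q[\Delta]$, and the strict places contribute at least one further copy of $\Q$. So $U \otimes \Q$ contains $\Q[\Delta]$, and some $u \in U$ has multiplicatively independent conjugates $\tau u$, $\tau \in \Delta$. By Brumer's theorem,
\[
\det(\log \sigma\tau u)_{\sigma,\tau \in \Delta} = \pm \prod_{\psi\colon \Delta \to \Qb^\times} \ \sum_{\sigma \in \Delta} \psi(\sigma) \log \sigma u \neq 0.
\]
Thus the logarithms of the $\tau u$ span the $\Q_p$-vector space $L \otimes_k k_v$.

View $\varphi$ as a homomorphism on the id\`ele class group. It kills $L_w^\times$ for $w$ strict or archimedean, and it kills the local units at all $w \nmid p$. On the units above $v$ it has the form $\lambda \circ \log$ for a linear form $\lambda$ on $L \otimes_k k_v$. Evaluating on the principal id\`eles $\tau u$ shows that $\lambda = 0$. So $\varphi$ factors through the finite class group, and is zero.
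\end{proof}

Let $\gamma_1, \dots, \gamma_d \in \GG$ be a basis of $T$ followed by a basis of $\Gamma$. Since $\GG$ is uniform, Lazard's theorem \cite[Thm.\ 7.24, Cor.\ 7.25]{DDMS} says that $\Lambda$ is a left and right Noetherian domain, and that the graded ring of $\F_p[[\GG]]$ for the powers of its maximal ideal is the commutative polynomial ring $\F_p[s_1, \dots, s_d]$, where $s_i$ is the class of $\gamma_i - 1$. The following consequence is due to Harris \cite{Harris}.

\begin{lemma}
\label{lem:harris}
If $D$ is a finitely generated left $\Lambda$-module with $\Hom_\Lambda(D,\Lambda) = 0$, then
\[
\dim \Hom_\Lambda(D, \Q_p[\GG_n]) = O(p^{(d-1)n}).
\]
\end{lemma}

\begin{proof}
The module $D$ is torsion. Otherwise it would have a nonzero map to the skew field of fractions of $\Lambda$, and clearing denominators on the right would give a nonzero map to $\Lambda$. So each generator of $D$ is killed by some nonzero $\lambda \in \Lambda$, and it suffices to bound the kernel of $\lambda$ on $\Q_p[\GG_n]$. Dividing by a power of $p$, we may assume that $\lambda$ has nonzero image in $\F_p[[\GG]]$, with leading form $\lambda_0$. The kernel and the cokernel of $\lambda$ have the same dimension, which is at most
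\[
\dim \F_p[\GG_n]/\lambda \F_p[\GG_n] \leq \dim \F_p[s_1,\dots,s_d]/(\lambda_0, s_1^{p^n}, \dots, s_d^{p^n}).
\]
The last quotient is spanned by the monomials with all exponents below $p^n$ that are not divisible by the lexicographically leading monomial of $\lambda_0$. There are at most $\deg(\lambda_0)\, p^{(d-1)n}$ of these.
\end{proof}

\section{Bounds for Mordell--Weil groups}
\label{section:bounds}

\subsection{A lower bound from the failure of Chabauty's condition}

\begin{lemma}
\label{lem:lower}
If no $Y_n$ is Chabauty at $p$, then $\dim R_n \gg p^{dn}$ for large $n$.
\end{lemma}

\begin{proof}
The map $f\colon (Y_n)_K \to X_n$ induces a surjection $\phi\colon (J_{Y_n})_K \to B_n$. It is equivariant for $H = J_Y[p^n]$, which acts on $B_n$ through $J[p^n]$, hence by automorphisms defined over $K_n$. We also write $\phi$ for the map on Lie algebras. For a character $\chi$ of $H$, let $e_\chi \in \Qpb[H]$ be the corresponding idempotent.

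Let $\chi \in \Xi_n$. The $\chi$-eigenspace of $\Lie(B_n) \otimes_K \Qpb$ is $H^1(X_{\Qpb}, \mathcal{L})$ for a nontrivial torsion line bundle $\mathcal{L}$, so it has dimension $g - 1 > 0$ by Riemann--Roch. Hence there is a $\chi$-eigenvector $\eta_\chi \in \Lie(J_{Y_n}) \otimes \Qpb$ with $\phi(\eta_\chi) \neq 0$. Since $Y_n$ is not Chabauty at $p$, we have $\eta_\chi = \log x_\chi$ for some $x_\chi \in J_{Y_n}(\Q) \otimes \Qpb$. Define
\[
y_{\chi,\psi} = \phi(e_\psi x_\chi) \in B_n(K_n) \otimes \Qpb \qquad (\chi \in \Xi_n,\ \psi \in G_K \chi).
\]
By Lemma~\ref{lem:characters} there are $\gg p^{dn}$ pairs $(\chi,\psi)$. Every $\sigma \in G_\Q$ fixes $x_\chi$, so $\sigma(e_\psi x_\chi) = e_{\sigma\psi} x_\chi$. Writing ${}^\sigma\!\phi$ for the conjugate of $\phi$, we obtain
\begin{equation}
\label{eq:log}
\log(\sigma y_{\chi,\psi}) = {}^\sigma\!\phi(e_{\sigma\psi}\, \eta_\chi) =
\begin{cases}
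{}^\sigma\!\phi(\eta_\chi) & \text{if } \sigma\psi = \chi, \\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Both $G_K$ and the stabilizer of $\chi$ lie in $G_k$, so $\sigma\psi = \chi$ forces $\sigma \in G_k$. By \eqref{eq:R}, all the $y_{\chi,\psi}$ lie in $R_n \otimes \Qpb$.

It remains to see that they are independent. Suppose that $\sum a_{\chi,\psi}\, y_{\chi,\psi} = 0$. For each $\sigma \in G_K$, equation \eqref{eq:log} gives $\sum_\chi a_{\chi,\sigma^{-1}\chi}\, \phi(\eta_\chi) = 0$. The $\phi(\eta_\chi)$ are nonzero eigenvectors for distinct characters, so all the coefficients vanish.
\end{proof}

\subsection{An upper bound from complex multiplication}

We bound $R_n$ by a Selmer group. Its elements will be cocycles with chosen local trivializations, rather than cohomology classes, so that it is a representable functor of the coefficients.

Let $S$ consist of the places of $K$ above $p$ or $\infty$ and the places of bad reduction for $X$. Let $P$ be the set of strict places of $K$. Choose decomposition groups $G_w$ for $w \in P$, and fix $w_0 \in P$. For a topological $G_K$-module $M$, let $\Phi(M)$ be the group of tuples $(c, (m_w)_{w \in P})$ such that
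\begin{itemize}
\item $c\colon G_K \to M$ is a continuous cocycle that vanishes on all inertia groups outside $S$;
\item $m_w \in M$ and $c(\sigma) = \sigma m_w - m_w$ for all $\sigma \in G_w$;
\item $m_{w_0} = 0$.
\end{itemize}
The functor $\Phi$ preserves injections and finite direct sums. If $M$ is finite, so is $\Phi(M)$, by Hermite--Minkowski. Put $\Omega = \Z_p[[\Gamma]]$, with $G_K$ acting by multiplication.

\begin{lemma}
\label{lem:omega}
$\Phi(\Omega) = 0$.
\end{lemma}

\begin{proof}
Let $(c,(m_w)) \in \Phi(\Omega)$. By Shapiro's lemma, the class of $c$ in $H^1(G_K, \Z_p[\Gal(K_n/K)])$ corresponds to a homomorphism $G_{K_n} \to \Z_p$ that is trivial at the strict places. This is zero by Lemma~\ref{lem:brumer}. So $c$ is a coboundary at every finite level, and by compactness it is the coboundary of some $m \in \Omega$. Then $m - m_w$ is fixed by $G_w$. The image of $G_w$ in $\Gamma$ is nontrivial, as the cyclotomic character shows, and $\Omega$ is a domain. Hence $m_w = m$ for all $w$. Taking $w = w_0$ gives $m = 0$.
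\end{proof}

Let $\pi = \pi_1(X_{\Qb})$ and $\pi' = \ker(\pi \to T)$. Let $W$ be a continuous left $\Lambda$-module that is either profinite or a finite-dimensional $\Q_p$-vector space. The group $\pi_1(X)$ acts on $W$ through $\GG$, and on $\pi'$ by conjugation. Therefore $G_K = \pi_1(X)/\pi$ acts on
\[
M(W) = \Hom_\pi(\pi', W)(1),
\]
the Tate twist of the group of continuous $\pi$-equivariant homomorphisms, with the topology of uniform convergence.

\begin{lemma}
\label{lem:torsion}
There is a finitely generated $\Lambda$-module $D$ with $\Phi(M(W)) = \Hom_\Lambda(D,W)$ for all such $W$. It satisfies $\Hom_\Lambda(D,\Lambda) = 0$.
\end{lemma}

\begin{proof}
An element of $\Phi(M(W))$ is a continuous function from the profinite set $(G_K \sqcup P) \times \pi'$ to $W$, subject to the conditions in the definitions of $\Phi$ and $M$. Each condition is a $\Lambda$-linear relation among finitely many values of the function, and the relations do not depend on $W$. Let $D$ be the free profinite $\Lambda$-module on this set, modulo the closed submodule generated by the relations. Then $\Phi(M(W))$ is the group of continuous $\Lambda$-linear maps $D \to W$. (If $W$ is a vector space, note that every compact subset lies in a $\GG$-stable lattice.)

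Suppose that $W$ is profinite and that $T$ acts trivially on it. For $\varphi \in \Hom_\pi(\pi',W)$, the map $(\alpha,\beta) \mapsto \varphi([\alpha,\beta])$ is additive in each of $\alpha,\beta \in \pi$, so it factors through $T \otimes T$. If this map is zero, then $\varphi$ factors through $\prod_{\ell \neq p} T_\ell J$ and so vanishes. We get a $G_K$-equivariant injection
\begin{equation}
\label{eq:commutator}
M(W) \hookrightarrow \Hom(T \otimes T, W)(1).
\end{equation}
For $W = \F_p$, this shows that $\Phi(M(\F_p))$ is finite. So $D$ is finitely generated by the topological Nakayama lemma, and $\Lambda$-linear maps out of $D$ are automatically continuous. For $W = \Omega$, the target of \eqref{eq:commutator} is a finite sum of twists of $\Omega$ by characters $\theta\colon \Gamma \to \Z_p^\times$. Each twist is isomorphic to $\Omega$, by the map $\gamma \mapsto \theta(\gamma)\gamma$. So $\Hom_\Lambda(D,\Omega) = 0$ by Lemma~\ref{lem:omega}.

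We pass from $\Omega$ to $\Lambda$ by filtering, in the spirit of \cite{BH}. Let $I = \ker(\Lambda \to \Omega)$. Every element of $\Lambda$ is uniquely a power series in $\gamma_1 - 1, \dots, \gamma_{2g} - 1$ with coefficients from $\Omega$ on the left. Since $T$ is normal in $\GG$, the ideal $I^j$ consists of the series of order at least $j$. Thus $\bigcap_j I^j = 0$, and each $I^j/I^{j+1}$ is isomorphic as a left $\Lambda$-module to a finite sum of copies of $\Omega$. A nonzero map $D \to \Lambda$ would induce a nonzero map to some $I^j/I^{j+1}$, which is impossible.
\end{proof}

\begin{lemma}
\label{lem:upper}
$\dim R_n = O(p^{(d-1)n})$.
\end{lemma}

\begin{proof}
Let $W_n = \Q_p[\GG_n]/\Q_p[\GG_n]^T$, a direct summand of $\Q_p[\GG_n]$. After extending scalars, $W_n$ is a sum of nontrivial characters of the abelian group $T$, so $H^i(T,W_n) = 0$ for all $i$. Inflation--restriction then gives $M(W_n) = H^1(\pi,W_n)(1)$. The representations $\Q_p[\GG_n]$ and $\Q_p[\GG_n]^T$ of $\pi_1(X)$ are the pushforwards of the constant sheaf from $X_n \otimes_K K_n$ and from $X \otimes_K K_n$. Since the geometric $H^1$ of a curve with coefficients in $\Q_p(1)$ is the Tate module of its Jacobian,
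\[
M(W_n) \cong \Ind_{G_{K_n}}^{G_K} V_p B_n.
\]
By the Mordell--Weil theorem and Shapiro's lemma, the Kummer map is therefore an injection
\[
R_n \hookrightarrow H^1(G_{K_n}, V_p B_n) = H^1(G_K, M(W_n)).
\]

Outside $S$, the variety $J$ extends to an abelian scheme on which $[p^n]$ is finite \'etale. So at these places $K_n/K$ is unramified, and $X_n$ and $B_n$ have good reduction. It follows that any cocycle $c$ representing a class from $R_n$ vanishes on inertia outside $S$. At a strict place, the logarithm identifies the completed group of local points, tensored with $\Q_p$, with the Lie algebra. By the definition of $R_n$, then, $c|_{G_w}$ is the coboundary of some $m_w$ for each $w \in P$. Subtracting the coboundary of $m_{w_0}$ from $c$, we may take $m_{w_0} = 0$. Hence every class from $R_n$ lifts to $\Phi(M(W_n))$, and
\[
\dim R_n \leq \dim \Hom_\Lambda(D, W_n) \leq \dim \Hom_\Lambda(D, \Q_p[\GG_n]) = O(p^{(d-1)n})
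\]
by Lemmas \ref{lem:torsion} and \ref{lem:harris}.
\end{proof}

\section{Proof of Theorem~\ref{th:covers}}
\label{section:proof}

Take $p$ as in \S\ref{section:generalities}. Let $F_n \subseteq J_Y(\Q)/p^n J_Y(\Q)$ be the set of classes $\xi$ for which $Y_{n,\xi}$ is not Chabauty at $p$. The map $Y_{n+1,\xi} \to Y_{n,\xi}$ given by $z \mapsto pz$ induces a surjection of Jacobians over $\Q$, and hence of their Lie algebras. So reduction carries $F_{n+1}$ into $F_n$.

Suppose that all the finite sets $F_n$ are nonempty. Then so is their inverse limit, and we can choose the points $\xi_n$ of \S\ref{subsection:towers} so that no $Y_n$ is Chabauty at $p$. Lemmas \ref{lem:lower} and \ref{lem:upper} give
\[
p^{dn} \ll \dim R_n \ll p^{(d-1)n},
\]
which is false for large $n$. So some $F_n$ is empty, and then so are all later ones. This proves Theorem~\ref{th:covers}, and with it Theorem~\ref{th:main}. \qed

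\begin{remark}
The base field matters in \eqref{eq:log}. Because $x_\chi$ is fixed by all of $G_\Q$, its logarithm at one embedding determines the logarithms of $y_{\chi,\psi}$ at every place above $p$. Over a larger base field we would control only the places above one prime of that field.
\end{remark}

\section{Application to superelliptic curves}
\label{section:superelliptic}

We finish by recalling how Corollary~\ref{co:main} follows, as in \cite[\S9]{EH}. Let $C_6$ be the genus $2$ curve $y^2 = x^6 - 1$. Its Jacobian has CM, being geometrically isogenous to a product of two elliptic curves with $j = 0$.

\begin{theorem}[Bogomolov--Tschinkel \cite{BT}; Poonen {\cite[Thm.\ 1.7]{Poonen}}]
\label{th:poonen}
If a curve of genus at least $2$ over $\Qb$ is a Galois cover of $\mathbf{P}^1$ with solvable group, then it has a connected finite \'etale cover that dominates $C_6$.
\end{theorem}

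\begin{proof}[Proof of Corollary~\ref{co:main}]
We may assume that $C$ has a rational point. The cover in Theorem~\ref{th:poonen} corresponds to an open subgroup of the topologically finitely generated group $\pi_1(C_{\Qb})$, and this subgroup contains an open characteristic subgroup. Together with the rational point, the latter defines a geometrically connected torsor $C' \to C$ over $\Q$ under a finite group scheme, and $C'_{\Qb}$ dominates $C_6$. By the Chevalley--Weil theorem \cite[\S4.2]{Serre}, the rational points of $C$ lift to rational points on finitely many twists of $C'$. Theorem~\ref{th:main} applies to each twist.
\end{proof}

\end{document}
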